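\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=30mm]{geometry}

\def\calP{{\mathcal P}}\def\calB{{\mathcal B}}\def\calD{{\mathcal D}}
\def\Aut{{\rm Aut}}\def\soc{{\rm soc}}\def\Sym{{\rm Sym}}
\def\a{\alpha}\def\b{\beta}\def\le{\leqslant}\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Flag-transitive point-primitive block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flag-transitive, point-primitive automorphism group of a non-trivial $2$-design
is shown to be almost simple, affine, or of product action type with two factors,
unless the design is one particular design on $343$ points. Nothing is assumed
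about the parameters or the local actions, and every case occurs.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$2$-$(v,k,\lambda)$ design} $\calD=(\calP,\calB)$ consists of a set $\calP$
of $v$ points and a set $\calB$ of $k$-subsets of $\calP$, called blocks, such that
every pair of points lies in exactly $\lambda\ge1$ blocks. All designs in this paper
are finite and \emph{non-trivial}, that is, $2\le k<v$. The set $\calD(\a)$ of blocks
through a point $\a$ has a constant size $r$. A \emph{flag} is a pair $(\a,\b)$ with
$\a\in\b\in\calB$. A group $G\le\Aut(\calD)$ is \emph{locally primitive} if $G_\a$ is
primitive on $\calD(\a)$ and $G_\b$ is primitive on $\b$, for all points $\a$ and
blocks $\b$.

The study of a class of flag-transitive designs usually starts with a reduction: one
decides which O'Nan--Scott types the group can have on the points. Reductions to the
affine and almost simple types are due to Buekenhout, Delandtsheer and Doyen
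\cite{BDD} for $\lambda=1$, to Zieschang \cite{Z88} for $\gcd(r,\lambda)=1$, and
recently to Lu, Sun and Zhou \cite{LSZ} for point-primitive groups of symmetric
designs with $\gcd(k,\lambda)$ prime; see also \cite{LZZ,Reg}. The twisted wreath
type is known never to occur, since point-regular normal subgroups are solvable
\cite{Z96}. The arguments in these papers for the diagonal and product types depend
on the restrictions placed on the parameters.

Chen, Hua, Li and Wu \cite[Theorem 1.3]{CHLW} restricted the local actions instead.
They proved that a locally primitive group is flag-transitive and point-primitive,
and then, using both local actions, that it is affine or almost simple. Other local
conditions have since been studied in \cite{CHLW2,CWX}.

Our main result is a reduction that assumes only flag-transitivity and
point-primitivity.

\begin{theorem}\label{main}
Let $\calD$ be a $2$-design, and let $G\le\Aut(\calD)$ be flag-transitive and
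point-primitive. Then one of the following holds.
\begin{itemize}
\item[\rm(1)] $G$ is almost simple.
\item[\rm(2)] $G$ is affine. Moreover, unless $(v,k)=(64,8)$, the stabilizer $G_0$
preserves no decomposition of the underlying vector space as a direct sum of three
or more non-zero subspaces.
\item[\rm(3)] $G$ acts on $\calP=\Omega^2$ in product action, and $\soc(G)=T^2$ with
$T$ nonabelian simple.
\item[\rm(4)] $\soc(G)=A_7^3$, and $\calD$ is the $2$-$(343,20,1296000)$ design of
Example~{\rm\ref{ex:343}}.
\end{itemize}
All four cases occur, and so does the exception in {\rm(2)}.
\end{theorem}

In particular, the diagonal and holomorph types with nonabelian socle never occur.

\begin{corollary}\label{cor:quasi}
If $G\le\Aut(\calD)$ is flag-transitive and point-quasiprimitive, then $\soc(G)$ is
elementary abelian, or is $T$ or $T^2$ with $T$ nonabelian simple, or is $A_7^3$.
\end{corollary}

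The proof rests on two results whose proofs are elementary. The first bounds the
block size by means of the permutation character.

\begin{theorem}\label{bound}
Let $G\le\Aut(\calD)$ be flag-transitive, and let $E$ be a $G$-invariant subspace of
$\mathbb C^{\calP}$ of dimension $e\ge1$ that is orthogonal to the constant
functions. Then
\[k\le\Big(1-\frac{\lambda}{r}\Big)e^2.\]
Thus every non-principal constituent $\chi$ of the permutation character of $G$ on
$\calP$ satisfies $\chi(1)^2>k$.
\end{theorem}

\begin{theorem}\label{product}
Let $\calD$ be a $2$-design on $\Omega^m$, where $|\Omega|=n\ge3$ and $m\ge3$, and
suppose that a subgroup of $S_n\wr S_m$, in product action, is flag-transitive on
$\calD$. Then $m=3$, and $(n,k)=(4,8)$ or $(7,20)$.
\end{theorem}

Case (3) of Theorem~\ref{main} disappears under local conditions weaker than those
of \cite{CHLW}.

\begin{theorem}\label{local}
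Let $G\le\Aut(\calD)$. Suppose that $G_\a$ is primitive on $\calD(\a)$ for each point
$\a$, and that $G_\b$ is quasiprimitive on $\b$ for each block $\b$. Then either
\begin{itemize}
\item[\rm(1)] $G$ is almost simple and $\soc(G)$ is flag-transitive, or
\item[\rm(2)] $G$ is a primitive affine group on $\calP=\mathbb F_p^d$, and either
\begin{itemize}
\item[\rm(i)] $\calD$ is symmetric and $G^\calB$ is primitive affine, or
\item[\rm(ii)] $\soc(G)$ is intransitive on $\calB$ and the blocks are cosets of
subspaces.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:block}
If $G\le\Aut(\calD)$ is block-transitive and $G_\b$ is primitive on $\b$, then $G$ is
point-primitive and satisfies {\rm(1)}, {\rm(2)} or {\rm(3)} of
Theorem~{\rm\ref{main}}.
\end{corollary}

The reduction of \cite[Theorem 1.3]{CHLW} is contained in Theorem~\ref{local} and
Corollary~\ref{cor:block}. Example~\ref{ex:heawood} shows that case (3) does occur in
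Corollary~\ref{cor:block}, and that the words ``primitive'' and ``quasiprimitive''
cannot be interchanged in Theorem~\ref{local}. We have not settled the following.

\begin{problem}
Let $G$ be flag-transitive with $G_\a$ primitive on $\calD(\a)$. Must $G$ be affine
or almost simple, with no assumption on $G_\b$?
\end{problem}

Section~\ref{sec:pre} collects the tools and proves Theorem~\ref{bound}, and
Section~\ref{sec:ex} gives examples. Section~\ref{sec:red} removes the diagonal
types, Section~\ref{sec:PA} proves Theorem~\ref{product}, and Section~\ref{sec:loc}
treats the local actions. The proofs are completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

In this section $G\le\Aut(\calD)$ is flag-transitive and $(\a,\b)$ is a flag. Put
\[\theta=\frac{\lambda}{r}=\frac{k-1}{v-1},\qquad\text{so that}\quad 0<\theta<1
\quad\text{and}\quad k=1-\theta+\theta v.\]
Let $\rho=r/\gcd(r,\lambda)$ be the denominator of $\theta$. Then $\rho>1$ and
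$k>v/\rho$. The first lemma is a standard count.

\begin{lemma}\label{count}
For every $G_\a$-invariant function $\varphi:\calP\to\mathbb C$,
\[\sum_{\gamma\in\b}\varphi(\gamma)=(1-\theta)\varphi(\a)
+\theta\sum_{\gamma\in\calP}\varphi(\gamma).\]
In particular, the following hold.
\begin{itemize}
\item[\rm(1)] If $\Gamma\subseteq\calP\setminus\{\a\}$ is $G_\a$-invariant, then
$|\Gamma\cap\b|=\theta|\Gamma|$. So $\rho$ divides $|\Gamma|$, and $\rho$ divides
$v-1$.
\item[\rm(2)] A block meets a class of size $c$ of a $G$-invariant partition of
$\calP$ in $0$ or $1+\theta(c-1)$ points.
\end{itemize}
\end{lemma}

\begin{proof}
The left side takes the same value for all $r$ blocks through $\a$. Its sum over
these blocks is $r\varphi(\a)+\lambda\sum_{\gamma\ne\a}\varphi(\gamma)$. For (1) and
(2), take characteristic functions.
\end{proof}

We use the O'Nan--Scott Theorem \cite{LPS} in the following form. Let $G$ be
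primitive on $\calP$ with socle $N$, and suppose that $G$ is neither affine nor
almost simple. Then $N=T_1\times\dots\times T_m$, where $m\ge2$ and the $T_i$ are
isomorphic to a nonabelian simple group $T$, and one of the following holds.
\begin{itemize}
\item[(I)] (Type TW.) $N$ is regular.
\item[(II)] (Types HS, HC, SD, CD.) $m=sj$ with $j\ge2$. The factors are divided into
$s$ sets of size $j$, and $N_\a$ is the direct product of $s$ full diagonal
subgroups, one for each set. Here $v=|T|^{s(j-1)}$.
\item[(III)] (Type PA.) $\calP=\Omega^m$ and $G\le L\wr S_m$, where $L$ is primitive
on $\Omega$ with socle $T$, and $G$ is transitive on the coordinates. Here
$|\Omega|\ge5$.
\end{itemize}
We need two more consequences of the classification of finite simple groups. One is
that the only nonabelian simple groups of order prime to $3$ are the Suzuki groups.
The other is the following.

\begin{theorem}[\cite{Row}]\label{rowley}
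If a finite group $P$ acts on a finite group $N$ of coprime order and $C_N(P)=1$,
then $N$ is solvable.
\end{theorem}

The second assertion of the next lemma is known \cite{Z96}; see also
\cite[Lemma 6.1]{CHLW}.

\begin{lemma}\label{sylow}
Let $p$ be a prime dividing $\rho$. Then a Sylow $p$-subgroup $P$ of $G_\a$ fixes no
point other than $\a$. Every normal subgroup of $G$ that is regular on $\calP$ is
solvable.
\end{lemma}

\begin{proof}
By Lemma~\ref{count}(1), $p$ divides the length of each $G_\a$-orbit other than
$\{\a\}$, which gives the first assertion. If $N$ is a regular normal subgroup, then
$C_N(P)=1$ and $|N|=v\equiv1\pmod p$, so Theorem~\ref{rowley} applies.
\end{proof}

We now prove Theorem~\ref{bound}. The comparison of the rank of a Gram matrix with
the traces of the matrix and its square is familiar from the Welch bound \cite{Wel}.
Here flag-transitivity supplies the two traces and one eigenvalue.

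\begin{proof}[Proof of Theorem~\ref{bound}]
Let $K$ be $v$ times the matrix of the orthogonal projection onto $E$. Then $K$ is a
$G$-invariant Hermitian matrix of rank $e$, and $K^2=vK$. For every point $\a$,
\[K(\a,\a)=e,\qquad\sum_{\gamma\in\calP}K(\a,\gamma)=0,\qquad
\sum_{\gamma\in\calP}|K(\a,\gamma)|^2=ve.\]
Let $K_\b$ be the principal submatrix indexed by a block $\b$, and put
$\mu=(1-\theta)e>0$. By Lemma~\ref{count}, every $\a\in\b$ satisfies
\[\sum_{\gamma\in\b}K(\a,\gamma)=\mu,\qquad
\sum_{\gamma\in\b}|K(\a,\gamma)|^2=\mu e+\theta ve.\]
So $\mu$ is an eigenvalue of $K_\b$. Apart from this one, $K_\b$ has at most $e-1$
non-zero eigenvalues, counted with multiplicity. Their sum is $ke-\mu=\theta ve$, and
the sum of their squares is
\[k(\mu e+\theta ve)-\mu^2=\theta ve(\mu+k).\]
The Cauchy--Schwarz inequality gives $\theta ve\le(e-1)(\mu+k)$. Since
$\theta ve=ke-\mu$, this says that $k\le e\mu$.
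\end{proof}

\section{Examples}\label{sec:ex}

Projective and affine spaces give examples for cases (1) and (2) of
Theorem~\ref{main}; see \cite[Section 4]{CHLW}.

Let $W=S_n\wr S_m$ act on $\Omega^m$, where $|\Omega|=n\ge3$. This action is
primitive, and the orbits on pairs of points are determined by Hamming distance. Let
$\b\subset\Omega^m$ be such that $W_\b$ is transitive on $\b$, and let $A_i$ be the
number of points of $\b$ at distance $i$ from a given point of $\b$. By
\cite[Proposition 1.3]{CP}, $(\Omega^m,\b^W)$ is a $W$-flag-transitive $2$-design if
\[A_i=\theta\binom mi(n-1)^i\qquad(1\le i\le m)\]
for some constant $\theta$ with $0<\theta<1$.

\begin{example}\label{ex:343}
Let $m=3$ and $\Omega=I\cup J$, where $|I|=2$ and $|J|=5$. Put
\[\b=\{(x,y,y):x\in I,\ y\in J\}\cup\{(y,x,y):x\in I,\ y\in J\}.\]
The group $W_\b$ is generated by $\Sym(I)^3$, the diagonal copy of $\Sym(J)$, and
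the interchange of the first two coordinates. It has order $1920$ and is transitive
on the $20$ points of $\b$. We find that
\[(A_1,A_2,A_3)=(1,6,12)=\tfrac1{18}(18,108,216).\]
So we obtain a design with $|W|/1920=400075200$ blocks, $r=23328000$ and
$\lambda=r/18=1296000$.
\end{example}

\begin{example}\label{ex:64}
Let $m=3$ and $n=4$, let $I$ be a $2$-subset of $\Omega$, and put
$\b=\{(y,y,x):y\in\Omega,\ x\in I\}$. Then
$(A_1,A_2,A_3)=(1,3,3)=\frac19(9,27,27)$, so we obtain a design with $(v,k)=(64,8)$.
Since $S_4={\rm AGL}_2(2)$, the group $W$ is affine, and $W_0$ permutes three
summands of $\mathbb F_2^6$.
\end{example}

\begin{example}\label{ex:heawood}
Let $m=2$, and regard $\Omega^2$ as the edge set of $K_{n,n}$. The edge set of an
$a$-regular edge-transitive subgraph with $k<n^2$ edges gives a design when
$k-1=(a-1)(n+1)>0$. Cycles of length $n+2$, with $n\ge6$ even, give an infinite
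family in case (3) of Theorem~\ref{main}; this family is from
\cite[Corollary 4.6]{ADDP}.

Now let $n=9$, and let $\b$ be the edge set of the Heawood graph, so that $a=3$ and
$k=21$. The group $W_\b$ induces ${\rm PGL}_2(7)$ on $\b$, with stabilizer $D_{16}$,
and so is primitive on $\b$. For $\a\in\b$, the group $W_\a=S_8\wr S_2$ has the
unique minimal normal subgroup $A_8^2$. On each side of $K_{9,9}$ the two unused
vertices may be transposed, and some element of $W_{\a\b}$ interchanges the sides.
Hence $W_\a=A_8^2W_{\a\b}$, and $W_\a$ is quasiprimitive on $\calD(\a)$.
\end{example}

\section{A reduction}\label{sec:red}

\begin{lemma}\label{diag}
Let $G\le\Aut(\calD)$ be flag-transitive and point-primitive. Then $G$ is affine,
almost simple, or of type {\rm PA}.
\end{lemma}

\begin{proof}
Case (I) is excluded by Lemma~\ref{sylow}. Suppose that (II) holds. Identify each
$T_i$ with $T$ in such a way that the $s$ diagonal subgroups consist of the constant
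tuples.

We first show that $\rho$ divides $m$. Let $C$ be an $\Aut(T)$-orbit on
$T\setminus\{1\}$, and let $C_i$ be its copy in $T_i$. The set
$\Gamma=\{\a^x:x\in C_1\cup\dots\cup C_m\}$ is $G_\a$-invariant and does not contain
$\a$. Its size is $m|C|$ if $j\ge3$, and $s|C\cup C^{-1}|$ if $j=2$. In both cases
$\rho$ divides $m|C|$, by Lemma~\ref{count}(1). Let $p$ be a prime dividing $\rho$.
As $p$ divides $v-1$, it does not divide $|T|$. By Theorem~\ref{rowley}, a Sylow
$p$-subgroup of $\Aut(T)$ fixes a non-identity element of $T$, so $C$ can be chosen
with $|C|$ prime to $p$. Thus $\rho$ divides $m$ and is prime to $|T|$. In
particular $\rho$ is odd.

Let $E$ be the sum of the irreducible $N$-submodules of $\mathbb C^\calP$ on which
exactly two of the $T_i$ act non-trivially. Then $E$ is $G$-invariant and orthogonal
to the constants. By Frobenius reciprocity, the two factors lie in the same set, the
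module affords $\chi\otimes\overline\chi$ on their product for some non-principal
irreducible character $\chi$ of $T$, and each such module occurs exactly once. Hence
$\dim E=s\binom j2(|T|-1)$.

Put $x=s(j-1)$, so that $m\le2x$ and $s\binom j2\le x(x+1)/2$. By
Theorem~\ref{bound}, $|T|^x/m<k<(\dim E)^2$, and so
\begin{equation}\label{eq:diag}
|T|^{x-2}<x^3(x+1)^2/2.
\end{equation}
Since $|T|\ge60$, this forces $x\le3$, and then $m\in\{2,3,4,6\}$. Therefore
$\rho=3$, $(s,j)=(3,2)$ or $(1,3)$, and $T={\rm Sz}(q)$ with $q\ge8$.

If $(s,j)=(3,2)$, then \eqref{eq:diag} gives $|T|<216$, which is false. Let
$(s,j)=(1,3)$. The group $T$ has a unique irreducible character of degree $q^2$
\cite{Suz}, and the corresponding summands of $E$ span a $G$-invariant subspace of
dimension $3q^4$. By Theorem~\ref{bound}, $|T|^2/3<k<9q^8$. This is impossible,
because $|T|=q^2(q^2+1)(q-1)>7q^4$.
\end{proof}

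\section{Product action on points}\label{sec:PA}

In this section $\calP=\Omega^m$ with $|\Omega|=n\ge3$ and $m\ge3$, and
$G\le S_n\wr S_m$ is flag-transitive. Fix a flag $(\a,\b)$. Let $H=G_\b$, and let
$H_0$ be the kernel of the action of $H$ on the coordinates.

Two points are \emph{neighbours} if they differ in exactly one coordinate. Each point
has $e=m(n-1)$ neighbours. By Lemma~\ref{count}, each point of $\b$ has exactly
\[A=\theta e\]
neighbours in $\b$. A \emph{symbol} is a pair $(i,\omega)$ with $1\le i\le m$ and
$\omega\in\Omega$, and a point $(\omega_1,\dots,\omega_m)$ \emph{contains} the
symbols $(i,\omega_i)$. Let $O_i$ be the $H$-orbit of the $i$th symbol of $\a$, and
let $f_i$ be the number of points of $\b$ that contain this symbol.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[\rm(1)] $1\le A<e$, $k=1+A(n^m-1)/e$, and $kA$ is even.
\item[\rm(2)] $k\le e(e-A)$ and $n^m<\rho e^2$, and $\rho$ divides both $e$ and
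$(n-1)^m$.
\item[\rm(3)] Every prime divisor of $k$ is at most $\max\{n,m\}$.
\item[\rm(4)] $f_1+\dots+f_m=M$, where $M=m+A(n^{m-1}-1)/(n-1)$.
\item[\rm(5)] All points of $\b$ contain the same number $w_i$ of symbols from $O_i$,
and $f_i|O_i|=kw_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The neighbour relation on $\b$ is a regular graph of valency $A$, and (1) follows.
The functions $\sum_i\varphi_i(\omega_i)$, where each $\varphi_i$ has sum zero on
$\Omega$, form a $G$-invariant space of dimension $e$. So Theorem~\ref{bound} gives
$n^m/\rho<k\le e(e-A)$. The divisibility in (2) comes from the points at distance $1$
and at distance $m$ from $\a$. Part (3) holds because $k$ divides $|H|$. For (4),
apply Lemma~\ref{count} to the number of coordinates in which a point agrees with
$\a$. Part (5) is a double count, using the transitivity of $H$ on $\b$ and on $O_i$.
\end{proof}

\subsection{Four or more coordinates}

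\begin{lemma}\label{m=3}
We have $m=3$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{basic} throughout. If $m\ge6$, then $n^m<e^3$ leaves only
$(n,m)=(3,6)$, $(3,7)$ and $(4,6)$. In these cases $\rho$ is at most $4$, $2$ and $9$
respectively, and $n^m<\rho e^2$ fails.

Let $m=5$. If $5$ does not divide $n-1$, then $\rho$ divides $n-1$ and so
$n^5<25(n-1)^3$, which is false. Thus $n\equiv1\pmod5$, and $n^5<125(n-1)^3$ gives
$n=6$. Now $k=1+311A\le25(25-A)$, so $k=312$. This has the prime divisor $13>6$, a
contradiction.

Let $m=4$, so that $k=1+A(n+1)(n^2+1)/4$. If $n$ is even then $4$ divides $A$. If
$n\equiv3\pmod4$ then $k$ is odd, so $A$ is even. The inequality $k\le e(e-A)$ reads
\[A\big((n+1)(n^2+1)+16(n-1)\big)\le64(n-1)^2-4.\]
It gives $A\le4$. For $A=1,2,3$ it gives $n\le60,28,16$ respectively, and for $A=4$
it gives $4\le n\le10$. The remaining values of $k$ are listed in Table~\ref{tab}.

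\begin{table}[ht]
\caption{The block sizes for $m=4$, factorized into primes}\label{tab}
\centering\small
\begin{tabular}{clp{9.2cm}}
\toprule
$A$ & $n$ & $k$, in order of increasing $n$\\
\midrule
$1$ & $5,9,13,\dots,57$ &
$2^3{\cdot}5$, $2{\cdot}103$, $2^2{\cdot}149$, $2{\cdot}653$, $2^7{\cdot}19$,
$2{\cdot}5{\cdot}11{\cdot}37$, $2^2{\cdot}1579$, $2{\cdot}41{\cdot}113$,
$2^3{\cdot}1627$, $2{\cdot}8831$, $2^2{\cdot}5^2{\cdot}233$, $2{\cdot}15013$,
$2^4{\cdot}2371$, $2{\cdot}23563$\\
$2$ & $3,5,7,\dots,27$ &
$3{\cdot}7$, $79$, $3{\cdot}67$, $3{\cdot}137$, $733$, $3{\cdot}397$,
$3^3{\cdot}67$, $7{\cdot}373$, $3{\cdot}17{\cdot}71$, $3{\cdot}1621$, $6361$,
$3{\cdot}2713$, $3{\cdot}3407$\\
$3$ & $5,9,13$ & $2{\cdot}59$, $2^3{\cdot}7{\cdot}11$, $2{\cdot}19{\cdot}47$\\
$4$ & $4,5,6,\dots,10$ &
$2{\cdot}43$, $157$, $2^2{\cdot}5{\cdot}13$, $401$, $2{\cdot}293$, $821$,
$2^3{\cdot}139$\\
\bottomrule
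\end{tabular}
\end{table}

By Lemma~\ref{basic}(3), $A=1$ and $(n,k)=(21,2^7\cdot19)$ or $(5,40)$. If $n=21$,
then $M=467$, so some $f_i$ is odd. Then $2^7$ divides $|O_i|$ by
Lemma~\ref{basic}(5), although there are only $84$ symbols.

If $n=5$, then $M=35$. A Sylow $5$-subgroup $Q$ of $H$ lies in $H_0$ and fixes no
point of $\b$. If $Q$ acts non-trivially on the five symbols of coordinate $i$, then
it is transitive on them and $f_i=8$. Otherwise $Q$ permutes the $f_i$ points of $\b$
that agree with $\a$ in coordinate $i$, so $5$ divides $f_i$. The first alternative
holds for $j$ coordinates, where $1\le j\le4$. Hence $35\equiv8j\pmod5$, a
contradiction.
\end{proof}

\subsection{Three coordinates}
From now on $m=3$. Then $e=3(n-1)$, and
\begin{equation}\label{eq:three}
3k=3+A(n^2+n+1),\qquad M=3+A(n+1),\qquad nM-3k=e-A.
\end{equation}
We record some consequences of the first equation.
\begin{itemize}
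\item[(P1)] Either $3\mid A$ or $n\equiv1\pmod3$. Also, $k$ is even if and only if
$A$ is odd.
\item[(P2)] If $3\mid k$, then either $n\equiv1$ and $A\equiv2\pmod3$, or
$A\equiv6\pmod9$.
\item[(P3)] If $n\ge5$, then $A\ne2n-3$. For otherwise $k=n(n-1)(2n+1)/3$ would
exceed $e(e-A)=3n(n-1)$.
\end{itemize}

Call $(O_1,O_2,O_3)$ the \emph{pattern} of $\a$, and define the patterns of the other
points of $\b$ in the same way. These patterns are the rearrangements of
$(O_1,O_2,O_3)$ induced by $H/H_0$. Let $t$ be the number of patterns, and let $\b_1$
be the set of points of $\b$ with the same pattern as $\a$. Let $n_i$ be the number
of symbols of coordinate $i$ that lie in $O_i$. Then $|\b_1|=k/t\le n_1n_2n_3$. By
Lemma~\ref{basic}(5), after renumbering the coordinates one of the following holds.
\begin{itemize}
\item[(a)] $t=1$, and $f_i=k/n_i$ for each $i$.
\item[(b)] $t=2$, $H$ fixes coordinate $3$, and $O_1\ne O_2$. Here $n_1+n_2\le n$,
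$f_1=k/(2n_1)$, $f_2=k/(2n_2)$ and $f_3=k/n_3$.
\item[(c)] $t=3$, $H$ is transitive on the coordinates, and $O_1=O_2\ne O_3$. Here
$n_1=n_2$, $n_1+n_3\le n$, $f_1=f_2=2k/(3n_1)$ and $f_3=k/(3n_3)$.
\item[(d)] $t=3$ or $6$, $H$ is transitive on the coordinates, and the $O_i$ are
distinct. Here $n_1+n_2+n_3\le n$ and $f_i=k/(3n_i)$ for each $i$.
\end{itemize}

Let $\ell_i$ be the number of points of $\b$ that agree with $\a$ outside coordinate
$i$. Then
\[\ell_1+\ell_2+\ell_3=A+3.\]
Two neighbours in $\b$ have the same pattern, since their patterns agree in two
places and are rearrangements of one another. In cases (b) and (d) the group $H_0$ is
transitive on $\b_1$. Whenever $H_0$ is transitive on $\b_1$, projecting $\b_1$ along
coordinate $i$ gives fibres of size $\ell_i$, and so
\begin{equation}\label{eq:lines}
\ell_i\ \text{divides}\ k/t,\qquad\text{and}\qquad
\ell_i\ge\frac{k\,n_i}{t\,n_1n_2n_3}.
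\end{equation}

\begin{lemma}\label{small}
If $n\le4$, then $(n,k)=(4,8)$.
\end{lemma}

\begin{proof}
If $n=3$, then $A=3$ and $k=14$, contrary to Lemma~\ref{basic}(3). Let $n=4$. Then
$k=1+7A\le9(9-A)$, and Lemma~\ref{basic}(3) leaves $k=8$ or $36$. Suppose that
$k=36$, so that $M=28$. In case (a) each $f_i$ is $9$ or at least $12$, so their sum
is not $28$. In cases (b), (c), (d) the product $n_1n_2n_3$ is at most $16$, $9$, $2$
respectively, which is less than $36/t$.
\end{proof}

For the rest of the section we assume that $n\ge5$.

\begin{lemma}\label{ab}
In cases {\rm(a)} and {\rm(b)} we have $(n,k)=(7,20)$, and $\b$ is equivalent under
$S_7\wr S_3$ to the block of Example~{\rm\ref{ex:343}}.
\end{lemma}

\begin{proof}
Put $d_i=n-n_i$. By \eqref{eq:three}, $\sum_i(nf_i-k)=e-A$. In case (a) this says
that $\sum_id_if_i=e-A$. In case (b) we have $n(f_1+f_2)\ge2k$, so $d_3f_3\le e-A$.
Let $(d,f)=(d_i,f_i)$, where $i$ is arbitrary in case (a) and $i=3$ in case (b).
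Then
\begin{equation}\label{eq:df}
k=(n-d)f,\qquad df\le3(n-1)-A,\qquad f>An/3.
\end{equation}
In particular $dA<9$. Likewise $(d_1+d_2+d_3)A<9$ in case (a).

Suppose that $d=0$. Then $n$ divides $k$, and hence divides $A+3$. By (P3), $A=n-3$,
so $k/n=(n^2-2n-2)/3$ and $n\equiv1\pmod3$. The bound $k\le e(e-A)$ gives $n\le19$.
For $n=7,10,13,16,19$ we get $k/n=11,26,47,74,107$, and each has a prime divisor
greater than $n$. This contradicts Lemma~\ref{basic}(3).

Suppose that $d=1$. We have $k-1-A=(n-1)\cdot A(n+2)/3$, and the last factor is an
integer by (P1). So $n-1$ divides $A+1$, and $A\ge n-2$. With \eqref{eq:df} this gives
$(n-1)^2(n+1)\le3k\le3(n-1)(2n-1)$, whence $n=5$, $A=3$ and $k=32$. All the $f_i$ are
now even, whereas $M=21$.

Thus $d\ge2$. In case (a) it follows that $A=1$ and that some $d_i=2$. In case (b),
$k$ is even, so $A=1$ or $3$. If $A=3$, then $d=2$ and $k=n^2+n+2$, so $n-2$ divides
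$8$. Both $n=6$ and $n=10$ violate \eqref{eq:df}.

Hence $A=1$, $n\equiv1\pmod3$, and $k=(n^2+n+4)/3$ is prime to $3$. As $n-d$ divides
$k$, it divides $d^2+d+4$, and $d\in\{2,3,5,6,8\}$. The corresponding values of
$d^2+d+4$ are $10,16,34,46,76$. The solutions of \eqref{eq:df} are
\[(n,d,k,f)=(7,2,20,4),\ (7,3,20,5),\ (19,3,128,8),\ (22,5,170,10),\ (52,6,920,20).\]
In case (a), some $d_i=2$, so $n=7$ and $\sum_id_if_i\ge24>17=e-A$, a contradiction.

So (b) holds. In the five cases $f_1+f_2=n+4-f$ equals $7,6,15,16,36$ respectively.
Also $f_1$ and $f_2$ are divisors of $k/2$ that exceed $k/(2n)$. Only the first case
is possible, and we may take $(f_1,f_2)=(5,2)$. Then $(n_1,n_2,n_3)=(2,5,5)$.

The five points of $\b$ that contain the first symbol of $\a$ lie in $\b_1$, so
$\ell_2$ and $\ell_3$ divide $5$. As $\ell_1+\ell_2+\ell_3=4$, we get
$(\ell_1,\ell_2,\ell_3)=(2,1,1)$. Thus $\b_1$ is the product of a $2$-set with the
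graph of a bijection between two $5$-sets. The set $\b\setminus\b_1$ is the image of
$\b_1$ under an element that interchanges coordinates $1$ and $2$. It uses the
complementary symbols in these two coordinates, and the same five symbols in the
third. After relabelling the symbols, $\b$ is the block of Example~\ref{ex:343}.
\end{proof}

\begin{lemma}\label{c}
Case {\rm(c)} does not occur.
\end{lemma}

\begin{proof}
Here (P2) applies, so $A\ge2$. Define the integers
\[u=\frac k3,\qquad d=n-n_1-n_3\ge0,\qquad\delta=n_1-2n_3,\qquad
\varepsilon=f_3-f_1=\frac{u\delta}{n_1n_3}.\]
Then $\delta\equiv n-d$ and $\varepsilon\equiv M\pmod3$. From
$M=u(n_1+4n_3)/(n_1n_3)$ and \eqref{eq:three} we obtain
\begin{equation}\label{eq:c}
0\le\varepsilon\delta=(n-d)M-9u=e-A-dM,\qquad
2(n-d)\varepsilon=\delta M+\varepsilon\delta.
\end{equation}

Suppose that $d\ge1$. Then $dM\le e-A$ forces $A=2$ and $d=1$. So $n\equiv1\pmod3$
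and $3\mid\delta$. With $h=2\varepsilon-2\delta-1$, the equations \eqref{eq:c} become
\[n-1=9+\varepsilon\delta,\qquad(n-1)h=7\delta-9.\]
If $\delta=0$, then $n=10$, $n_3=3$ and $f_3=25/3$, which is absurd. So
$|\delta|\ge3$, the odd integer $h$ has the sign of $\delta$, and
$|\varepsilon|\ge|\delta|$. Hence $n-1\ge9+\delta^2>|7\delta-9|/3$, and $h=\pm1$. If
$h=1$, then $\delta^2-6\delta+18=0$, which has no real root. If $h=-1$, then
$\delta=-7$, which is not divisible by $3$.

Thus $d=0$. Then $\varepsilon\delta=e-A>0$, so $\delta\ne0$. This time put
$h=2\varepsilon-A\delta-3$. The equations \eqref{eq:c} become
\[6n=A\delta^2+(h+3)\delta+2(A+3),\qquad nh=(A+3)(\delta-1).\]
We claim that $3\mid h$. If $3\mid A$, this holds because
$\varepsilon\equiv M\equiv0\pmod3$. Otherwise (P2) gives $A\equiv2$ and
$\varepsilon\equiv\delta\equiv1\pmod3$, and the claim holds again. If $\delta=1$,
then $h=0$ and $A=2n-3$, contrary to (P3). So $h$ is non-zero and has the sign of
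$\delta$. Eliminating $n$, we find that
\[h\big(A\delta^2+(h+3)\delta+2(A+3)\big)=6(A+3)(\delta-1).\]
If $\delta\ge2$ and $h\ge3$, the left side exceeds $6(A+3)\delta$, which is
impossible. If $\delta<0$ and $h\le-6$, then
$A\delta^2+3|\delta|+2(A+3)\le(A+3)(|\delta|+1)$, which is false. Hence $h=-3$, and
the equation reduces to $A(|\delta|-2)=6$. By (P2),
\[(A,n,n_1,n_3,u)=(2,10,5,5,25)\quad\text{or}\quad(6,12,7,5,105).\]

The stabilizer in $H$ of coordinate $3$ is transitive on $\b_1$ and contains $H_0$
with index at most $2$. Since $u$ is odd, $H_0$ is transitive on $\b_1$, and
\eqref{eq:lines} applies. In the first case, the $\ell_i$ would be three divisors of
$25$ with sum $5$, which is impossible.

In the second case each $\ell_i\ge105/49>2$ and their sum is $9$, so $\ell_3=3$. The
projection of $\b_1$ to the first two coordinates is then a subgraph of $K_{7,7}$
with $35$ edges, and $H_0$ is transitive on these edges. As $7$ is odd, the argument
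just used shows that $H_0$ is transitive on each side. The complement of the subgraph
in $K_{7,7}$ is therefore $2$-regular. Its components have equal size, so it is a
$14$-cycle. Its automorphism group has order $28$ and cannot be transitive on $35$
edges.
\end{proof}

\begin{lemma}\label{d}
Case {\rm(d)} does not occur.
\end{lemma}

\begin{proof}
By \eqref{eq:lines} and the inequality of the means,
\[A+3\ge\frac kt\cdot\frac{n_1+n_2+n_3}{n_1n_2n_3}\ge\frac{27k}{tn^2}>\frac{9A}t.\]
By (P2) we have $A\ge2$, so $t=6$ and $A<6$. Then $k$ is even, and (P1) and (P2) give
$A=5$ and $n\equiv1\pmod3$.

The $\ell_i$ have sum $8$, so we may assume that $\ell_3\le2$. By \eqref{eq:lines},
$n_1n_2\ge k/12>5n^2/36$, and so $x=(n_1+n_2)/n>0.745$. The function $4/x+1/(1-x)$ is
increasing for $2/3<x<1$. Hence
\[\frac{3nM}{k}=\sum_i\frac n{n_i}\ge\frac4x+\frac1{1-x}>9.29.\]
By \eqref{eq:three}, $3n-8=nM-3k>0.29k/3>0.161n^2$, so $n\le15$. For $n=7,10,13$ we
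have $k=96,186,306$, and Lemma~\ref{basic}(3) leaves only $n=7$. Then each
$f_i=32/n_i$ is even, whereas $M=43$.
\end{proof}

Theorem~\ref{product} follows from Lemmas~\ref{m=3}--\ref{d}.

\section{Local actions}\label{sec:loc}

In this section $G$ satisfies the hypotheses of Theorem~\ref{local}. The incidence
graph of $\calD$ is connected, so $G$ is flag-transitive. Let $(\a,\b)$ be a flag and
let $N$ be a minimal normal subgroup of $G$. Then $N_\a$ is trivial or transitive on
$\calD(\a)$, and $N_\b$ is trivial or transitive on $\b$.

\begin{lemma}\label{loc1}
If $N_\a$ acts trivially on $\calD(\a)$, then Theorem~{\rm\ref{local}(2)} holds.
\end{lemma}

\begin{proof}
Suppose first that $N_\b$ acts trivially on $\b$. Then $N_\a=N_\b$ for every flag, so
by connectedness all these stabilizers are trivial. Take $1\ne x\in N$ and a block
$\b'$ containing $\a$ and $\a^x$. Then $\b'$ and $(\b')^{x^{-1}}$ are distinct blocks
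through $\a$ in the same $N$-orbit. By the primitivity of $G_\a$, the set $\calD(\a)$
lies in one $N$-orbit, so $N$ is transitive on $\calB$. Now $|\calB|=|N|\le v$. By
Fisher's inequality, $\calD$ is symmetric and $N$ is regular on $\calP$ and $\calB$.

Suppose next that $N_\b$ is transitive on $\b$. Then $N$ is transitive on $\calP$. We
show that $N$ is regular or Frobenius; compare \cite[Proposition 2]{Z88}. The
\emph{line} $\a\gamma$ is the intersection of the blocks containing two distinct
points $\a$ and $\gamma$. Any two points lie on a unique line, and no line is all of
$\calP$. Let $x\in N$ fix $\a$ and $\gamma$. Then $x$ fixes all blocks, and hence all
lines, through either point. A point $\eta\notin\a\gamma$ is the only common point of
$\a\eta$ and $\gamma\eta$, so $x$ fixes $\eta$. The same argument applied to $\a$ and
$\eta$ shows that $x$ fixes the points of $\a\gamma$. Thus $x=1$. A Frobenius kernel
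of $N$ would be normal in $G$, so $N$ is regular by minimality. The block $\b$ is an
orbit of the subgroup $N_\b$, and $|\b^N|=v/k<|\calB|$.

In both cases $N$ is elementary abelian, by Lemma~\ref{sylow}. A group with a regular
abelian minimal normal subgroup is primitive affine. So the two cases give (i) and
(ii) respectively.
\end{proof}

\begin{lemma}\label{loc2}
If $N_\a$ is transitive on $\calD(\a)$, then $N$ is a flag-transitive nonabelian
simple group.
\end{lemma}

\begin{proof}
By connectedness $N$ is transitive on $\calB$, and hence on $\calP$ by Block's lemma
\cite{Block}. So $N$ is flag-transitive. As $N_\a\ne1$, the group $N$ is nonabelian,
say $N=T_1\times\dots\times T_m$ with each $T_i$ simple. Suppose that $m\ge2$. Let
$\pi_i$ be the projection of $N$ onto $T_i$, and put $X_i=T_i\cap N_\a$.

Apply Lemma~\ref{sylow} to $N$, with a prime $p$ dividing $\rho$. As $p\nmid v$, a
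Sylow $p$-subgroup $P$ of $N_\a$ is a Sylow subgroup $P_1\times\dots\times P_m$ of
$N$. Since $P$ fixes only $\a$, we have $N_{T_i}(P_i)\le X_i$. Also $X_i$ is normal in
$\pi_i(N_\a)$, so the Frattini argument gives $\pi_i(N_\a)=X_i$. Thus
$N_\a=X_1\times\dots\times X_m$, and $N$ acts coordinatewise on
$\calP=\Omega_1\times\dots\times\Omega_m$, where $\Omega_i=[T_i:X_i]$. The $\Omega_i$
have a common size $n\ge2$, because $G_\a$ is transitive on the $T_i$. By
Lemma~\ref{count}(2) applied to $N$, exactly
\[z_j=1+\theta(n^j-1)\]
points of $\b$ agree with a given point of $\b$ outside $j$ given coordinates.

Let $Y_i=X_i\cap\pi_i(N_\b)$ and $Y=Y_1\times\dots\times Y_m$. Then
$N_{\a\b}\le Y\le N_\a$, and $Y$ is normalized by $G_{\a\b}$, which is maximal in
$G_\a$. So either $Y\le G_{\a\b}$ or $YG_{\a\b}=G_\a$.

Suppose that $YG_{\a\b}=G_\a$. Then $N_\a=YN_{\a\b}=Y$, so $X_1\le\pi_1(N_\b)$. The
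projection of $\b$ to $\Omega_1$ is therefore $X_1$-invariant, and so it is also the
projection of every other block through $\a$. These blocks cover $\calP$, so the
projection is $\Omega_1$ and $k=nz_{m-1}$. But $nz_{m-1}=k+(n-1)(1-\theta)>k$.

Hence $Y\le N_\b$. As $z_1>1$, some $(x_1,\dots,x_m)\in N_\b$ moves $\a$ in the first
coordinate only. For $i\ge2$ we have $x_i\in Y_i\le N_\b$, so $x_1\in N_\b$. Thus the
normal subgroup $\prod_i(T_i\cap N_\b)$ of $G_\b$ acts non-trivially on $\b$, and so
is transitive on $\b$. Then $\b$ is a Cartesian product of subsets of the $\Omega_i$,
as in \cite[Lemma 3.4]{CHLW}. This gives $z_2=z_1^2$, that is, $\theta=1$, a
contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{diag}, $G$ is almost simple, affine, or of type PA.

Let $G$ be affine, and suppose that $G_0$ preserves a decomposition
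$V_1\oplus\dots\oplus V_m$ with $m\ge3$. Since $G_0$ is irreducible, it permutes the
summands transitively. Their common size $n$ is at least $3$, as otherwise $G_0$
would fix the sum of their non-zero vectors. Now $G\le S_n\wr S_m$, so
Theorem~\ref{product} gives $(v,k)=(64,8)$ or $(343,20)$. The latter is impossible,
because $5$ does not divide $|{\rm AGL}_3(7)|$. So (2) holds.

Let $G$ be of type PA with $m$ factors. If $m=2$, then (3) holds. Otherwise, by
Theorem~\ref{product} and Lemmas~\ref{ab}--\ref{d}, we may assume that
$G\le W=S_7\wr S_3$ and that the set $\b$ of Example~\ref{ex:343} is a block. Since
$5$ divides $|G|$, the socle is $A_7^3$ and not ${\rm PSL}_3(2)^3$. The group $W_\b$
contains a transposition from each factor $S_7$ and an interchange of two
coordinates, while $G$ is transitive on the coordinates. Hence $W=W_\b G$ and
$\calB=\b^G=\b^W$. So (4) holds.

The examples are given in Section~\ref{sec:ex}.
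\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
Choose a $G$-invariant partition $\Sigma$ of $\calP$, with classes of size $c<v$, on
which $G$ is primitive. By quasiprimitivity $G$ is faithful on $\Sigma$. By
Lemma~\ref{count}(2), each block meets exactly $k/\ell$ classes, where
$\ell=1+\theta(c-1)$, and any two classes are both met by $\lambda c^2/\ell^2$
blocks. We have $\ell<k$ and $\ell v/c=(1-\theta)v/c+\theta v>k$, so
$1<k/\ell<|\Sigma|$. The sets of classes met by blocks form one $G$-orbit, and each
arises from the same number of blocks. They are therefore the blocks of a non-trivial
$G$-flag-transitive $2$-design on $\Sigma$. Apply Theorem~\ref{main} to this design.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that (2) fails. By Lemmas~\ref{loc1} and \ref{loc2}, every minimal normal
subgroup of $G$ is nonabelian simple and flag-transitive. Two distinct ones would
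commute and be transitive on $\calP$, and so would be regular, which is impossible.
Thus (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
The group $G$ is flag-transitive. Its point-primitivity is the argument of
\cite[Lemma 5.1]{CHLW}: by Lemma~\ref{count}(2), a non-trivial $G$-invariant
partition of $\calP$ would induce a non-trivial $G_\b$-invariant partition of $\b$.
So Theorem~\ref{main} applies. In case (4), the pairs of neighbours form a
non-trivial $G_\b$-invariant partition of $\b$, so this case does not arise.
\end{proof}

\end{document}
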